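\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\wt}{wt}

\title{The Coefficients of the Arborescence Ratio of a Covering Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The arborescence polynomial of a directed graph $\Gamma$ divides that of any finite covering graph. Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang expressed the ratio as a determinant, and Ju, Ni, Wang, and Xiao recently proved that its coefficients are nonnegative. We determine exactly which coefficients are positive, for every cover: a monomial of the correct multidegree occurs if and only if it satisfies one connectivity inequality for each connected subgraph of $\Gamma$. In particular, the ratio has a saturated Newton polytope. We also show that the coefficients count certain tableaux filled with edges of $\Gamma$, giving a combinatorial interpretation of the ratio, and we deduce an upper bound for them.
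\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the coefficients of the polynomial that compares the arborescences of a directed graph with those of a cover. Let $\Gamma=(V,E)$ be a finite directed multigraph. An edge $e$ runs from $e_s$ to $e_t$ and has an indeterminate weight $x_e$, and $E_s(v)$ is the set of edges with source $v$. An \emph{arborescence} rooted at $v$ is a spanning tree directed towards $v$, and $A_v(\Gamma)$ is the sum of the weights of these trees. Let $\tilde\Gamma$ be a $k$-fold cover of $\Gamma$, with $k\ge2$, in which every edge inherits the weight of its image.

Galashin and Pylyavskyy \cite{GP} encountered the ratio $A_{\tilde v}(\tilde\Gamma)/A_v(\Gamma)$ in their work on $R$-systems and observed that it does not depend on the root. Chepuri, Dowd, Hardt, Michel, Zhang, and Zhang computed it in terms of the voltage Laplacian, which is recalled in Section~\ref{sec:covers}.

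\begin{theorem}[{\cite[Theorem 1.3]{CDH}}]\label{thm:old}
For every vertex $v$ of $\Gamma$ and every lift $\tilde v$ of $v$,
\[
A_{\tilde v}(\tilde\Gamma)=R\cdot A_v(\Gamma),\qquad\text{where}\quad R=\frac1k\det[\mathscr L(\Gamma)]_{\BZ[E]}.
\]
\end{theorem}

We call $R$ the \emph{arborescence ratio}. Conjecture~1.7 of \cite{CDH} predicts that $R$ has no negative coefficient, and that paper proves this for regular covers by $2$-groups. Cimasoni and Kassel \cite{CK} settled the undirected analogue, and Ju, Ni, Wang, and Xiao settled the conjecture itself.

\begin{theorem}[{\cite[Theorem 1.1]{JNWX26}}]\label{thm:nonneg}
The coefficients of $R$ are nonnegative integers.
\end{theorem}

This leaves two questions: which coefficients are positive, and what do they count? Our main theorem answers the first. Throughout, connectedness ignores the directions of edges, and a single vertex is a connected subgraph. For a connected subgraph $S$ of $\Gamma$, let $o(S)$ be the number of connected components of its preimage in $\tilde\Gamma$.

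\begin{theorem}\label{thm:main}
Let $\tilde\Gamma$ be any $k$-fold cover of $\Gamma$, and let $m\in\BZ_{\ge0}^E$. The coefficient of $x^m=\prod_e x_e^{m_e}$ in $R$ is positive if the following two conditions hold, and is zero otherwise.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every vertex $v$, we have $\sum_{e\in E_s(v)}m_e=k-1$.
\item For every connected subgraph $S$ of $\Gamma$, we have
\[
\sum_{e\notin E(S),\ e_s\in V(S)}m_e\ \ge\ o(S)-1.
\]
\end{enumerate}
\end{theorem}

The conditions are linear in $m$. Hence $R$ has a \emph{saturated Newton polytope} in the sense of \cite{MTY}, and more precisely:

\begin{corollary}\label{cor:newton}
The Newton polytope of $R$ is the set of $m\in\BR_{\ge0}^E$ satisfying \textup{(i)} and \textup{(ii)}, and each of its lattice points is the exponent of a monomial of $R$. Whether a given monomial occurs in $R$ can be decided in time polynomial in the size of $\tilde\Gamma$.
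\end{corollary}

For a regular cover of prime degree $p$, the number $o(S)$ is $p$ if the cover is trivial over $S$, and is $1$ otherwise. The theorem then reads as follows.

\begin{corollary}\label{cor:prime}
Let $\tilde\Gamma$ be a regular cover of prime degree $p$, and let $m$ satisfy \textup{(i)}. Then $x^m$ occurs in $R$ if and only if the sum in \textup{(ii)} is at least $p-1$ for every connected subgraph over which the cover is trivial.
\end{corollary}

For $p=2$ these monomials are the negative vector fields of \cite[Section 4]{CDH}. When $\Gamma$ has one vertex, Theorem~\ref{thm:main} says that $k-1$ permutations of $\{1,\dots,k\}$ admit an arborescence with a prescribed root, using one arc from each, exactly when any $j$ of them generate a group with at most $k-j$ orbits. For general colour classes, the existence of such a rainbow arborescence is NP-hard to decide \cite{BKYY}.

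The second question was posed in \cite[Section 5.2]{CDH} and again in \cite{JNWX26}. In Section~\ref{sec:tableaux} we define \emph{admissible tableaux}. These are $|V|\times k$ arrays of edges of $\Gamma$, with one blank in each row, that pass an explicit test.

\begin{theorem}\label{thm:tableaux}
For every $k$-fold cover, $R=\sum_{\mathsf t}\wt(\mathsf t)$, where the sum is over the admissible tableaux.
\end{theorem}

The mean of $R$ over all permutation voltages is $\frac1k\prod_v(\sum_{e\in E_s(v)}x_e)^{k-1}$, by \cite{JNWX24}. The recursion behind Theorem~\ref{thm:tableaux} limits how far a single cover can exceed this mean.

\begin{corollary}\label{cor:bound}
Let $\varphi$ be the least number of vertices meeting every directed cycle of $\Gamma$. Each coefficient of $R$ is at most the corresponding coefficient of
\[
k^{\varphi-1}\prod_{v\in V}\Bigl(\sum_{e\in E_s(v)}x_e\Bigr)^{k-1}.
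\]
The constant $k^{\varphi-1}$ is best possible whenever $\Gamma$ has no sink and has $\varphi$ vertex-disjoint directed cycles.
\end{corollary}

Our starting point is the method of \cite{JNWX26}. That paper passes to squarefree monomials and replaces permutations by arbitrary maps. It then contracts loops, and eliminates a vertex whose indegree is at most its outdegree. Lemma~\ref{lem:elim} below is a variant of these two recurrences. As given in \cite{JNWX26}, they compute $k\prod_e m_e!$ times the coefficient of $x^m$ in $R$. We compose the maps in the opposite direction and carry along one extra linear functional, the \emph{probe}. This removes the factor $k$, and the tableaux account for the factorials.

Theorem~\ref{thm:main} needs further ideas, because its analogue for arbitrary maps is false. For instance, take two loops acting on $\{1,2,3\}$, one moving only $1\mapsto2$ and the other only $1\mapsto3$. The two arcs form a spanning tree but not an arborescence. Nor can one argue one representation at a time. The $\BZ/4\BZ$-cover of two loops with voltages $\pm1$ has $R=(x+y)(x^2+y^2)$, and the second factor has a gap. We keep the induction among permutations. The probe lets us replace loops by transpositions, after which we prove a splitting-off lemma in the spirit of Mader's theorem for digraphs \cite{Mader}.

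Section~\ref{sec:background} fixes notation and defines the tableaux. Section~\ref{sec:formula} proves Theorem~\ref{thm:tableaux} and Corollary~\ref{cor:bound}, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:newton}. Theorem~\ref{thm:nonneg} is not used. Section~\ref{sec:future} lists what remains open.

\section{Background and Definitions}\label{sec:background}

\subsection{Covering graphs and the voltage Laplacian}\label{sec:covers}

Write $[k]=\{1,\dots,k\}$. We describe the cover by \emph{voltages} $\sigma_e\in S_k$. Its vertex set is $V\times[k]$, and $e$ lifts to the edges $(e_s,i)\to(e_t,\sigma_e(i))$.

Let $\delta_1,\dots,\delta_k$ be the standard basis of $\BR^k$, let $\one$ be their sum, and let $W\subset\BR^k$ consist of the vectors with sum zero. For a map $\tau\colon[k]\to[k]$, define the matrix $T_\tau$ by $T_\tau\delta_j=\delta_{\tau(j)}$. Put $\tau_e=\sigma_e^{-1}$ and $T_e=T_{\tau_e}$. The Laplacian of $\tilde\Gamma$ acts on $p=(p_v)\in(\BR^k)^V$ by
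\begin{equation}\label{eq:L}
(\bL p)_v=\sum_{e\in E_s(v)}x_e\,(p_v-T_e\,p_{e_t}).
\end{equation}
It preserves $W^V$. By the Triangularization Lemma of \cite[Section 3.3]{CDH}, the matrix $[\mathscr L(\Gamma)]_{\BZ[E]}$ represents its restriction to this subspace. Thus
\[
R=\tfrac1k\det(\bL|_{W^V}).
\]
This determinant is homogeneous of degree $k-1$ in the edges leaving each vertex, so only exponents satisfying (i) can occur.

\begin{example}\label{ex:support}
We use the running example of \cite{CDH}. It has vertices $1,2,3$ and edges
\[
a\colon1\to1,\qquad b\colon1\to2,\qquad c\colon2\to3,\qquad d\colon3\to1,\qquad e\colon3\to2,
\]
whose names also denote their weights. Give them the voltages $321$, $231$, $123$, $123$, $132$, in one-line notation. The subgraphs with edge sets $\{a\}$ and $\{c,e\}$ both have $o=2$, so (ii) requires $m_b\ge1$ and $m_d\ge1$. The other inequalities follow from these and (i). In agreement with Theorem~\ref{thm:main}, one finds $R=bc^2d(a+b)(d+e)$.
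\end{example}

\subsection{Admissible tableaux}\label{sec:tableaux}

Fix a linear order on $V$ and any vertex $(v_0,i_0)$ of $\tilde\Gamma$.

\begin{definition}
A \emph{tableau} is an array with rows indexed by $V$ and columns by $[k]$. One cell of row $v$ is blank, and each of the others contains an edge of $E_s(v)$, with repetitions allowed. Its weight $\wt(\mathsf t)$ is the product of the weights of its entries.
\end{definition}

Each nonblank cell holds a \emph{strand}, which has an \emph{end} in $V$ and a \emph{map} $[k]\to[k]$. Initially the strand of a cell containing $e$ has end $e_t$ and map $\tau_e$. One further strand, the \emph{probe}, lies outside the array and begins with end $v_0$ and the identity map. We order the strands with the probe first, and the rest row by row from left to right.

\begin{definition}\label{def:admissible}
A tableau is \emph{admissible} if it is accepted when the following steps are repeated.
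\begin{enumerate}
\item If only one row remains, call it $v$. Otherwise let $v$ be the first remaining row at which at most $k-1$ strands end. A strand in row $v$ is \emph{closed} if it ends at $v$, and \emph{open} if not. A strand outside row $v$ is \emph{incoming} if it ends at $v$.
\item For each closed strand, with column $j$ and map $\tau$, draw an arc $j\to\tau(j)$. Reject unless these arcs form a rooted forest on $[k]$ whose smallest root is the blank column of row $v$. Let $\phi(j)$ be the root of the tree containing $j$.
\item If $v$ is the only row, accept if the map of the probe sends the blank column to $i_0$, and reject otherwise.
\item If other rows remain, extend the $i$th incoming strand by the $i$th open strand, for every $i$. When their maps are $\tau$ and $\tau'$, the incoming strand acquires the map $\tau\circ\phi\circ\tau'$ and the end of the open strand. Delete row $v$ and its strands.
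\end{enumerate}
\end{definition}

With $n\ge2$ rows remaining there are $n(k-1)+1<nk$ strands, so the row $v$ exists. The choice of $v$ ensures that there are at least as many open strands as incoming ones.

Reading the nonblank entries of each row from left to right turns a tableau into a sequence of $k-1$ vector fields. The function $f$ sought in \cite[Section 5.2]{CDH} may therefore be taken to be the number of admissible ways to insert the blanks.

\begin{example}
Give the edges $a,b,c,d,e$ of Example~\ref{ex:support} the voltages $1,0,2,2,0$ in $\BZ/3\BZ$, acting on $[3]$ by addition. Take $(v_0,i_0)=(3,1)$, and consider tableaux of weight $abc^2de$.

Row $1$ is deleted first. If $a$ is in column $j$, then $\phi=\phi_j$ moves only $j\mapsto j-1$, and the rest of the row is forced. Row $2$ must be $(\square,c,c)$. In row $3$, the strands of $e$ and $d$ now have maps $y\mapsto y+1$ and $y\mapsto\phi_j(y+1)+1$, and the blank must be in column $1$. The row $(\square,d,e)$ is accepted for all three values of $j$, and $(\square,e,d)$ only for $j=1$. So there are four admissible tableaux. This matches the term $12abc^2de$ of $3R$ computed in \cite[Section 3.1]{CDH}.
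\end{example}

\subsection{Systems}

\begin{definition}
A \emph{system} $\Sigma$ consists of
\begin{itemize}
\item a directed multigraph on a nonempty set $V$, with exactly $k-1$ edges leaving each vertex;
\item for each edge $e$, a real $k\times k$ matrix $T_e$ whose columns sum to $1$;
\item a \emph{probe} $(z,\theta)$, where $z\in V$ and $\theta$ is a row vector of length $k$.
\end{itemize}
\end{definition}

Let $\mathcal P\subset(\BR^k)^V$ consist of those $p$ for which all the $p_v$ have the same sum. Formula \eqref{eq:L} defines a map $\bL\colon\mathcal P\to W^V$. Let $\Delta(\Sigma)$ be the determinant of
\[
\mathcal P\to W^V\oplus\BR,\qquad p\mapsto(\bL p,\ \theta p_z).
\]
Here we use the same basis of $W^V$ on both sides. On the left it is followed by any $p^0\in\mathcal P$ with common sum $1$, and on the right by $1\in\BR$. These choices do not affect the determinant. Define $\kappa(\Sigma)$ to be the coefficient of $\prod_e x_e$ in $\Delta(\Sigma)$.

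Write $\bL=\sum_e x_eM_e$. Since $\Delta$ has degree equal to the number of edges, $\kappa$ is linear in each $M_e$ and in $\theta$. We record two special cases:
\begin{align}
\Delta(\Sigma)&=\det(\bL|_{W^V})&&\text{if }\theta=\one\tr,\label{eq:sumprobe}\\
\Delta(\Sigma)&=\tfrac1k\det(\bL|_{W^V})&&\text{if $\theta=\delta_i\tr$ and every $T_e$ is a permutation matrix.}\label{eq:pointprobe}
\end{align}
The first holds for any $z$, because $\theta$ vanishes on $W$. For the second, take all entries of $p^0$ equal to $1/k$, so that $\bL p^0=0$.

For $m$ satisfying (i), let $\Sigma_m$ be obtained from $\Gamma$ by replacing each edge $e$ with $m_e$ parallel copies. This replaces $x_e$ by a sum of $m_e$ variables, so
\begin{equation}\label{eq:polar}
\kappa(\Sigma_m)=[x^m]R\cdot\prod_e m_e!\qquad\text{when the probe is }(v_0,\delta_{i_0}\tr).
\end{equation}
With $\theta=\one\tr$, the right side is multiplied by $k$.

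\section{The Tableau Formula}\label{sec:formula}

\subsection{Eliminating a vertex}

Let $v$ be a vertex of a system. Let $O$ be the set of non-loop edges leaving $v$. Let $J$ be the set of non-loop edges entering $v$, together with the probe if $z=v$. If there are $r$ loops at $v$, then $q:=|O|=k-1-r$.

\begin{lemma}[Elimination Lemma]\label{lem:elim}
Suppose that the loops at $v$ have matrices $I-u_1\ell_1,\dots,I-u_r\ell_r$, where $u_i\in W$ and the $\ell_i$ are row vectors.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the $u_i$ or the $\ell_i$ are linearly dependent, then $\kappa(\Sigma)=0$.
\end{enumerate}
Now suppose that $\gamma=\det(\ell_iu_j)\ne0$, and let $P$ be the projection of $\BR^k$ onto $\bigcap_i\ker\ell_i$ along the span of the $u_i$.
\begin{enumerate}[label=\textup{(\alph*)},start=2]
\item If $V=\{v\}$, then $\kappa(\Sigma)=\gamma\,\theta Pp^0$ for any vector $p^0$ with sum $1$.
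\item If $|V|\ge2$ and $|J|\le q$, then
\[
\kappa(\Sigma)=\gamma\,(q-|J|)!\sum_{\pi}\kappa(\Sigma_\pi).
\]
The sum is over injections $\pi\colon J\to O$. The system $\Sigma_\pi$ is formed by deleting $v$ and the edges leaving it, redirecting each $g\in J$ to the target of $\pi(g)$, and multiplying its matrix or row vector on the right by $PT_{\pi(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the contribution of the loops to $\bL$ has rank less than $r$. Hence $\Delta$ has degree less than $r$ in their weights.

Since $I-P$ maps into $W$, the matrix $P$ preserves sums. In (b) we may therefore use $Pp^0\in\ker\bL$ as the last basis vector. The $u_i$ form a basis of $W$, and the determinant of $\bL|_W$ is $\gamma$ times the product of the weights. This proves (b).

For (c), note that $\Delta$ has degree at most $1$ in the weight of each loop at $v$. So the coefficient of the product of these weights is $\lim_{t\to\infty}t^{-r}\Delta$, with every loop given weight $t$. Put $X=\sum_iu_i\ell_i$ and $D=\sum_{f\in O}x_f$. The diagonal block of $\bL$ at $v$ is $D+tX$. The matrix $X$ acts on the span of the $u_i$ with determinant $\gamma$ and vanishes on the image of $P$. Hence
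\[
t^{-r}\det\bigl((D+tX)|_W\bigr)\longrightarrow\gamma D^q.
\]
If $q=0$, then $J$ is empty and $p_v$ appears only in $(\bL p)_v$. The matrix is block triangular, and (c) follows.

Let $q\ge1$, and take positive weights. The Schur complement formula gives
\[
\Delta=\det\bigl((D+tX)|_W\bigr)\cdot\Delta'.
\]
Here $\Delta'$ is the corresponding determinant on $V\setminus\{v\}$, with $p_v$ replaced by the solution of $(\bL p)_v=0$. That solution is
\[
p_v=(D+tX)^{-1}\sum_{f\in O}x_fT_f\,p_{f_t}\ \longrightarrow\ \sum_{f\in O}\frac{x_f}{D}\,PT_f\,p_{f_t}.
\]
In the limit, the contribution of each $g\in J$ is thus the average, with weights $x_f/D$, of its redirections along the edges $f\in O$.

Now extract the product of the weights of the edges not leaving $v$. By multilinearity we obtain
\[
\gamma\sum_{\pi\colon J\to O}\kappa(\Sigma_\pi)\,D^{\,q-|J|}\prod_{g\in J}x_{\pi(g)},
\]
summed over all maps $\pi$. The coefficient of $\prod_{f\in O}x_f$ in $D^{q-|J|}\prod_gx_{\pi(g)}$ is $(q-|J|)!$ if $\pi$ is injective, and zero otherwise.
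\end{proof}

\subsection{Proof of Theorem \ref{thm:tableaux}}

A \emph{map system} is a system in which $T_e=T_{\tau_e}$ and $\theta=\delta_{i_0}\tr T_{\tau_0}$, for arbitrary maps $\tau_e,\tau_0\colon[k]\to[k]$. A \emph{filling} of it is a tableau that contains each edge exactly once. Definition~\ref{def:admissible} applies to fillings, with the probe beginning with end $z$ and map $\tau_0$.

\begin{proposition}\label{prop:count}
For a map system, $\kappa(\Sigma)$ is the number of admissible fillings. In particular, $\kappa(\Sigma)\ge0$.
\end{proposition}

\begin{proof}
We induct on $|V|$. The first row $v$ chosen in Definition~\ref{def:admissible} does not depend on the filling, and $|J|\le q$ if $|V|\ge2$. For each loop $e$ at $v$, expand
\begin{equation}\label{eq:expand}
I-T_e=\sum_{j\in[k]}(\delta_j-\delta_{\tau_e(j)})\,\delta_j\tr.
\end{equation}
By multilinearity, $\kappa(\Sigma)$ becomes a sum over choices of a column $j_e$ for each loop.

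By Lemma~\ref{lem:elim}(a), a term vanishes if two of the $j_e$ coincide or if the arcs $j_e\to\tau_e(j_e)$ contain a cycle. In the remaining terms the arcs form a rooted forest, with root map $\phi$. The matrix $(\ell_iu_j)$ is then unitriangular in a suitable order, so $\gamma=1$, and $P=T_\phi$.

If $|V|=1$, the forest is a tree with some root $j$. By Lemma~\ref{lem:elim}(b), the term is $1$ if $\tau_0(j)=i_0$ and $0$ otherwise. This is step (3) of Definition~\ref{def:admissible}.

If $|V|\ge2$, Lemma~\ref{lem:elim}(c) gives
\begin{equation}\label{eq:rec}
\kappa(\Sigma)=(q-|J|)!\sum_{(j_e)}\ \sum_\pi\kappa(\Sigma_{\phi,\pi}),
\end{equation}
where the outer sum is over the choices that give forests, and each $\Sigma_{\phi,\pi}$ is a map system.

Fix such a choice and a filling of the rows other than $v$. The first determines the blank cell of row $v$, and the second determines the order of the incoming strands. Of the $q!$ ways to place $O$ in the remaining cells, exactly $(q-|J|)!$ produce any given injection $\pi$ in step (4). From then on the test is the test for $\Sigma_{\phi,\pi}$. Hence the number of admissible fillings also satisfies \eqref{eq:rec}.
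\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tableaux}]
The weight $x^m$ of any tableau satisfies (i). Each tableau of this weight comes from exactly $\prod_em_e!$ fillings of $\Sigma_m$, and the test does not distinguish between copies of an edge. Apply Proposition~\ref{prop:count} and \eqref{eq:polar}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bound}]
Let $\nu(\Sigma)$ be the largest number of edge-disjoint directed cycles in $\Sigma$. We claim that if every $T_e$ is the matrix of a map and $\theta=\one\tr$, then
\[
\kappa(\Sigma)\le\bigl((k-1)!\bigr)^{|V|}\,k^{\nu(\Sigma)/(k-1)}.
\]
For $|V|=1$ there are at most $k!$ trees in the expansion above, each contributing $1$.

Otherwise choose $v$ of indegree at most $k-1$, and place the probe elsewhere, as \eqref{eq:sumprobe} allows. Then \eqref{eq:rec} holds for the same reason as before. Counted with multiplicity, it has at most
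\[
\frac{k!}{(k-r)!}\,q!=(k-1)!\,\frac{k}{k-r}\le(k-1)!\,k^{r/(k-1)}
\]
terms. The inequality holds because $\log\frac{k}{k-r}$ is convex on $0\le r\le k-1$. Since $\nu(\Sigma_{\phi,\pi})+r\le\nu(\Sigma)$, the claim follows by induction. Finally $\nu(\Sigma_m)\le(k-1)\varphi$, and division by $k\prod_em_e!$ gives the bound.

For sharpness, extend $\varphi$ disjoint cycles to a subgraph $F$ with one edge leaving each vertex. It has no other cycles. Use a $k$-cycle as the voltage of one edge on each cycle, and the identity elsewhere. A $k$-cycle $\tau$ has $\det((I-T_\tau)|_W)=k$, so the coefficient of $\wt(F)^{k-1}$ in $R$ is $k^{\varphi-1}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

A \emph{permutation system} is a system in which each $T_e$ comes from a voltage $\sigma_e$, as in Section~\ref{sec:covers}, and $\theta=\one\tr$. It has $\kappa\ge0$, by Proposition~\ref{prop:count} and linearity in $\theta$. In this section $\Sigma_m$ is regarded as a permutation system.

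\subsection{Independent systems}

Each vertex $(v,i)$ of the cover gives a coordinate functional $\xi_{v,i}$ on $W^V$, and $\sum_i\xi_{v,i}=0$. We identify the lifts of an edge $e$ with the functionals $\xi_{e_s,i}-\xi_{e_t,\sigma_e(i)}$. Let $U_e$ be their span, and put $U_Z=\sum_{e\in Z}U_e$ for a set $Z$ of edges.

\begin{definition}
A permutation system is \emph{independent} if one can choose a lift of each edge so that the chosen lifts are linearly independent. They then form a basis of $(W^V)^*$.
\end{definition}

We use Rado's theorem \cite{Rado}: a finite family of finite sets of vectors has linearly independent representatives if and only if any $j$ of the sets together span a space of dimension at least $j$.

\begin{lemma}\label{lem:rank}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The dimension of $U_Z$ is additive over the connected components of $Z$. If $Z$ is connected with vertex set $X$, then $\dim U_Z=(k-1)|X|-o(Z)+1$.
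\item For $m$ satisfying \textup{(i)}, the system $\Sigma_m$ is independent if and only if \textup{(ii)} holds.
\item A permutation system with $\kappa\ne0$ is independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Different components involve different summands of $W^V$. For connected $Z$, the annihilator of $U_Z$ in $W^X$ consists of the vectors that are constant on each component of the preimage of $Z$. Each such component meets all fibres over $X$ in the same number of vertices. So the vanishing of the fibre sums is a single linear condition, and the annihilator has dimension $o(Z)-1$.

(b) By (a) and (i), the inequality (ii) for $S$ says that $\sum_{e\in E(S)}m_e\le\dim U_{E(S)}$. By additivity, (ii) is therefore equivalent to
\begin{equation}\label{eq:polymatroid}
\sum_{e\in Z}m_e\le\dim U_Z\qquad\text{for all }Z\subseteq E.
\end{equation}
This is Rado's condition for $\Sigma_m$.

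(c) If $\dim U_Z<|Z|$, then $\sum_{e\in Z}x_eM_e$ has rank less than $|Z|$ on $W^V$. The determinant then has degree less than $|Z|$ in these variables, so $\kappa=0$.
\end{proof}

It remains to prove that every independent system has $\kappa>0$.

\subsection{Replacing loops by transpositions}

\begin{lemma}\label{lem:loop}
Let $e$ be a loop at $v$ in a permutation system $\Sigma$, with $\sigma_e(i)=j\ne i$. Let $\Sigma'$ be obtained by changing $\sigma_e$ to the transposition $(i\ j)$. Then $\kappa(\Sigma')\le k\,\kappa(\Sigma)$.
\end{lemma}

\begin{proof}
Place the probe at $v$. Expand $I-T_e$ by \eqref{eq:expand}, and write $\one\tr=\sum_l\delta_l\tr$. Each summand of \eqref{eq:expand} is $I-T_\tau$ for a map $\tau$ moving at most one element. So $\kappa(\Sigma)$ is a sum of values of $\kappa$ on map systems, and all of them are nonnegative by Proposition~\ref{prop:count}.

Since $\tau_e(j)=i$, one of these map systems, say $\Sigma''$, has $I-T_e=u\delta_j\tr$ with $u=\delta_j-\delta_i$, and has probe $(v,\delta_i\tr)$. In the determinant $\Delta(\Sigma'')$, subtract $x_eu$ times the last row from the block row of $v$. This changes $u\delta_j\tr$ to $uu\tr=I-T_{(i\,j)}$. By \eqref{eq:sumprobe} and \eqref{eq:pointprobe}, we get $\Delta(\Sigma'')=\frac1k\Delta(\Sigma')$. Hence $\kappa(\Sigma)\ge\kappa(\Sigma'')=\frac1k\kappa(\Sigma')$.
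\end{proof}

\subsection{Splitting off a vertex}

In this subsection $\Sigma$ is an independent permutation system with $|V|\ge2$. We fix a vertex $v$ of indegree at most $k-1$, all of whose loops have transpositions as voltages. Place the probe away from $v$, and let $J$, $O$, and $q$ be as in Section~\ref{sec:formula}. Thus $|J|\le|O|=q$.

By independence, the transpositions at $v$ are the edges of a forest on $[k]$. We call its $q+1$ components \emph{blocks}. Let $G$ be the group of permutations that preserve every block. In Lemma~\ref{lem:elim} we have $\ell_i=u_i\tr$, so $\gamma$ is a positive Gram determinant. Moreover $P$ is the orthogonal projection onto the vectors that are constant on blocks, which is the average of $T_\eta$ over $\eta\in G$.

A \emph{split} of $\Sigma$ at $v$ is specified by an injection $\pi\colon J\to O$ and an element $\eta_g\in G$ for each $g\in J$. It is the permutation system formed like $\Sigma_\pi$, but with $g$ given the matrix $T_gT_{\eta_g}T_{\pi(g)}$. Lemma~\ref{lem:elim}(c) and multilinearity give
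\begin{equation}\label{eq:split}
\kappa(\Sigma)=(\text{a positive constant})\cdot\sum_{\Sigma'\text{ a split}}\kappa(\Sigma').
\end{equation}

\begin{lemma}[Splitting Lemma]\label{lem:split}
Some split of $\Sigma$ at $v$ is independent.
\end{lemma}

The obstruction to be overcome is a parallelogram, which arises as follows.

\begin{lemma}\label{lem:par}
Let $X_1,X_2,X_3,X_4$ be subspaces of a two-dimensional space $Q$, indexed cyclically. Suppose that any three of them span $Q$, and that no two consecutive ones are both zero. Suppose also that neither $X_1\times X_3$ nor $X_2\times X_4$ contains a basis of $Q$. Then $X_1=X_3$ and $X_2=X_4$, and these are distinct lines.
\end{lemma}

\begin{proof}
Two nonzero subspaces whose product contains no basis are the same line. If $X_1=0$, then $X_2$ and $X_4$ are nonzero, hence the same line, and $X_1+X_2+X_4\ne Q$. So by symmetry all four are nonzero, and the conclusion follows.
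\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Put $V'=V\setminus\{v\}$ and $\mathcal H=(W^{V'})^*$. For $e\in J\cup O$ and $y\in[k]$, consider the lift of $e$ incident with $(v,y)$. Let $e[y]\in\mathcal H$ be the coordinate functional of its other endpoint, so that $\sum_ye[y]=0$.

For $y$ in a block $B$, we call $e[y]$ a \emph{point} of $e$ at $B$. A \emph{link} of a pair $\{e,e'\}\subseteq J\cup O$ at $B$ is the difference of a point of $e$ at $B$ and a point of $e'$ at $B$. The pair is \emph{mixed} if it has one edge in $J$ and one in $O$. A \emph{solution} is a basis of $\mathcal H$ consisting of one lift of each edge not incident with $v$, together with one link for each of $|J|$ disjoint pairs.

In a split, the lifts of the redirected edge $g$ are the links $g[\eta_g(y)]-\pi(g)[y]$. Up to sign, every link of $\{g,\pi(g)\}$ arises for some $\eta_g$. So we must find a solution in which all pairs are mixed. Suppose that there is none.

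\smallskip
\emph{Step 1: a solution exists.}
Let $\bar e$ be the reverse of $e$, with the inverse voltage. The operator $M_e+M_{\bar e}$ on $W^V$ is symmetric. Its quadratic form is $|p_{e_s}-T_ep_{e_t}|^2$, the sum of the squares of the lifts of $e$. We now use the sum-of-squares argument for undirected graphs, as in \cite{CK}. By the Cauchy--Binet formula, the coefficient of $\prod_ex_e$ in
\[
\det\sum_ex_e(M_e+M_{\bar e})
\]
is the sum of the squared determinants of all choices of one lift per edge. It is positive because $\Sigma$ is independent.

By multilinearity, reversing some of the edges gives a graph $\Sigma^*$ for which the coefficient of $\prod_ex_e$ in $\det(\bL|_{W^V})$ is nonzero. By homogeneity, $\Sigma^*$ has $k-1$ edges leaving each vertex. It is thus a permutation system with the same loops and the same indegree at $v$ as $\Sigma$. By \eqref{eq:split} and Lemma~\ref{lem:rank}(c), it has an independent split. Reversal preserves points and changes lifts only by sign, so this split yields a solution.

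\smallskip
\emph{Step 2: exchanges, and reduction to $|J|=q$.}
Suppose that a basis contains a link of $\{e,e'\}$, and let $e''$ be a third edge of $J\cup O$. Since
\[
e[y]-e'[y']=\bigl(e[y]-e''[y]\bigr)+\bigl(e''[y]-e'[y']\bigr),
\]
we can \emph{exchange} that link for a link of $\{e,e''\}$ or of $\{e',e''\}$ and still have a basis. This has the following consequence.

\begin{itemize}
\item[$(*)$] Let $J'\subseteq J$ and $O'\subseteq O$ have different sizes. If a basis contains links of $\min(|J'|,|O'|)$ disjoint pairs from $J'\cup O'$, then they can be replaced by links of as many disjoint mixed pairs from $J'\cup O'$.
\end{itemize}

To see this, assume by symmetry that $|J'|<|O'|$. Suppose that $\alpha$ pairs lie inside $J'$ and $\beta$ inside $O'$. Then $J'$ has $\beta-\alpha$ unpaired edges, and $O'$ has $|O'|-|J'|+\alpha-\beta$. If $\beta>\alpha$, exchange a pair inside $O'$ using an unpaired edge of $J'$. If $\beta=\alpha>0$, exchange a pair inside $J'$ using an unpaired edge of $O'$. Each exchange gains a mixed pair, which proves $(*)$.

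If $|J|<q$, then $(*)$ gives a solution with all pairs mixed. Hence $|J|=q$.

\smallskip
\emph{Step 3: some solution has two links at the same block.}
Take a solution with as many mixed pairs as possible. All edges of $J\cup O$ are paired, so it has pairs $\{g,g'\}\subseteq J$ and $\{f,f'\}\subseteq O$. Let $Q$ be the quotient of $\mathcal H$ by the other basis vectors. Let $X_1,\dots,X_4\subseteq Q$ be spanned by the links of
\[
\{g,f\},\qquad\{f,g'\},\qquad\{g',f'\},\qquad\{f',g\},
\]
respectively.

Every link of $\{g,g'\}$ or $\{f,f'\}$ is a sum of links along either path joining its two edges in this four-cycle. This gives the first two hypotheses of Lemma~\ref{lem:par}, and maximality gives the third. Hence $X_1=X_3$ and $X_2=X_4$ are distinct lines.

We now compute in $Q$. For $y,y'$ in the same block, $g[y]-g[y']$ lies in $X_1\cap X_4=0$, and likewise for $g'$, $f$, and $f'$. Also $g[y]+g'[y]-f[y]-f'[y]\in X_1\cap X_2=0$. Therefore
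\[
\lambda=g[y]-f[y]=f'[y]-g'[y]\in X_1,\qquad
\mu=g[y]-f'[y]=f[y]-g'[y]\in X_2
\]
depend only on the block of $y$. Neither vanishes identically, and each sums to zero over $y$. So each is nonzero on at least two blocks. Up to sign, the links of $\{g,g'\}$ and $\{f,f'\}$ at $B$ are $\lambda(B)+\mu(B)$ and $\mu(B)-\lambda(B)$.

If $\lambda$ and $\mu$ are both nonzero on some block, these two links at that block form a basis of $Q$, and we are done. Otherwise their supports are disjoint. We then obtain a solution by placing the first link at any block in the support of $\lambda$, and the second at any block in the support of $\mu$. Thus at least four blocks can carry one of these links. The other $q-2$ links either include two at the same block, or miss only three of the $q+1$ blocks. In both cases the claim follows.

\smallskip
\emph{Step 4: four points at one block.}
Take a solution with two links at a block $B$. Modulo the other basis vectors, their four points lie in a plane and are not collinear. Choose three that are not collinear, and call them the \emph{triangle}. Replace the two links by two sides of the triangle. We still have a basis. It involves the triangle and $q-2$ pairs, and one edge of $J\cup O$ is unused.

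We may assume that the triangle involves both $J$ and $O$. Indeed, suppose that its three edges lie in $J$; the case of $O$ is symmetric. If the unused edge is also in $J$, then some pair lies inside $O$, and after one exchange the unused edge is in $O$. Take a point of the unused edge at $B$. Modulo the basis vectors other than the two sides, this point cannot lie on all three lines through two vertices of the triangle. So it can replace one of the vertices.

The edges outside the triangle now number $q-1$ in one of $J$ and $O$, and $q-2$ in the other. By $(*)$ we may make all $q-2$ pairs mixed. Adjoin to the triangle a point at $B$ of the edge left over. We obtain points $a_1,a_2$ of two edges $g,g'\in J$ and points $b_1,b_2$ of two edges of $O$, all at $B$.

Let $\Sigma^-$ be the voltage graph on $V'$ formed by the edges not incident with $v$ and by $q-2$ redirected edges, one for each mixed pair. Choose their elements $\eta$ so that the links in our basis are lifts. Then $\Sigma^-$ has an independent choice of lifts, modulo which $a_1,a_2,b_1,b_2$ are not collinear. It would have $k-1$ edges leaving each vertex if $g$ and $g'$ were restored.

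\smallskip
\emph{Step 5: the contradiction.}
Consider tuples in $\prod_{e\in\Sigma^-}U_e$. No tuple is completed to a basis of $\mathcal H$ by $a_1-b_1$ and $a_2-b_2$, or by $a_1-b_2$ and $a_2-b_1$. Otherwise, by multilinearity, some tuple of lifts would be, and that would be a solution with all pairs mixed.

Call a tuple \emph{generic} if it is independent and the four points are not collinear modulo its span. By Step 4, the generic tuples form a nonempty Zariski-open set. In the quotient by a generic tuple, Lemma~\ref{lem:par} applies to the spans of
\[
a_1-b_1,\qquad b_1-a_2,\qquad a_2-b_2,\qquad b_2-a_1.
\]
So these four vectors are nonzero in the quotient, whereas
\[
s=a_1+a_2-b_1-b_2
\]
is zero there. Hence adjoining $s$ gives a dependent family for every generic tuple, and therefore for every tuple.

By Rado's theorem, some set $Z$ of edges of $\Sigma^-$ has $\dim(U_Z+\BR s)\le|Z|$. Since $\Sigma^-$ has independent lifts, $\dim U_Z=|Z|$ and $s\in U_Z$. The span of a generic tuple thus contains $U_Z$, and so
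\begin{equation}\label{eq:notin}
a_1-b_1\notin U_Z,\qquad a_1-b_2\notin U_Z.
\end{equation}

Let $Z_0$ be the connected component of the graph $(V',Z)$ containing $g_s$, and let $X$ be its vertex set. Let $\epsilon\in\{1,2\}$ count those of $g,g'$ whose source is in $X$. The equality $\dim U_Z=|Z|$ holds for each component separately. By Lemma~\ref{lem:rank}(a),
\[
(k-1)|X|-o(Z_0)+1=|Z_0|\le(k-1)|X|-\epsilon,
\]
and so $o(Z_0)>\epsilon$.

On the other hand, view the four points as vertices of the cover. For a component $K$ of the preimage of $Z_0$, let $n_K>0$ be the number of its vertices in each fibre over $X$. Let $s_K$ be the number of $a_i$ in $K$ minus the number of $b_i$ in $K$.

As $s\in U_Z$, it vanishes on every vector of $W^{V'}$ that is supported over $X$ and has a constant value $p_K$ on each $K$. That is, $\sum_Ks_Kp_K=0$ whenever $\sum_Kn_Kp_K=0$. Hence $s_K=c\,n_K$ for a constant $c$. By \eqref{eq:notin}, the component containing $a_1$ contains neither $b_1$ nor $b_2$, so $c>0$. Every $K$ therefore contains $a_1$ or $a_2$. This gives $o(Z_0)\le\epsilon$, a contradiction.
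\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
By \eqref{eq:polar} and Lemma~\ref{lem:rank}, it suffices to show that $\kappa(\Sigma)>0$ for every independent permutation system $\Sigma$. We induct on $|V|$.

Fix an independent choice of lifts. The average indegree is $k-1$, so some vertex $v$ has indegree at most $k-1$. The chosen lift of a loop $e$ at $v$ is $\xi_{v,i}-\xi_{v,j}$, where $j=\sigma_e(i)\ne i$. This is also a lift of the transposition $(i\ j)$, so changing $\sigma_e$ to $(i\ j)$ preserves independence. By Lemma~\ref{lem:loop}, we may therefore assume that all loops at $v$ are transpositions.

If $|V|=1$, then Lemma~\ref{lem:elim}(b) gives $\kappa(\Sigma)=\gamma$, a positive Gram determinant. Otherwise, Lemma~\ref{lem:split} provides an independent split, which has $\kappa>0$ by induction. The other terms of \eqref{eq:split} are nonnegative, so $\kappa(\Sigma)>0$.
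\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:newton}]
Let $\mathcal N\subset\BR_{\ge0}^E$ be the polytope defined by (i) and (ii). By Theorem~\ref{thm:main}, its lattice points are exactly the exponents of $R$. So it is enough to show that its vertices are integral.

The functions $\rho_1(Z)=\dim U_Z$ and $\rho_2(Z)=(k-1)\,|\{e_s:e\in Z\}|$ are integer-valued, nondecreasing, and submodular, and they vanish on the empty set. For any two such functions, Edmonds's polymatroid intersection theorem \cite{Edm70} says that the polytope
\[
\Bigl\{m\ge0:\ \sum_{e\in Z}m_e\le\min\bigl(\rho_1(Z),\rho_2(Z)\bigr)\text{ for all }Z\subseteq E\Bigr\}
\]
has integral vertices. By \eqref{eq:polymatroid}, $\mathcal N$ is the face on which $\sum_em_e=(k-1)|V|$.

Finally, testing whether $\Sigma_m$ is independent means intersecting a linear matroid with a partition matroid on $k(k-1)|V|$ lifts. This takes polynomial time \cite{Edm79}.
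\end{proof}

\section{Future Directions}\label{sec:future}

Theorems~\ref{thm:old} and~\ref{thm:tableaux} imply that the arborescences of $\tilde\Gamma$ rooted at $\tilde v$ are in weight-preserving bijection with the pairs formed by an arborescence of $\Gamma$ rooted at $v$ and an admissible tableau. Our argument is determinantal and does not construct such a bijection. The difficulty described in \cite[Section 2.4]{CDH} therefore remains.

\begin{problem}
Construct such a bijection explicitly. Can it be computed in polynomial time?
\end{problem}

Corollary~\ref{cor:bound} is shown to be sharp only when packing and covering of directed cycles give the same number.

\begin{problem}
Determine the best constant in Corollary~\ref{cor:bound} for graphs with fewer than $\varphi$ vertex-disjoint directed cycles.
\end{problem}

\end{document}
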